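# On transferring decodability of linear codes between channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be a finite set of symmetric binary-input channels, classical or quantum, and let $W$ be another such channel. We determine when every family of linear codes that decodes on all of $\mathcal V$ must decode on $W$. This happens if and only if, for every finite linear code, the conditional entropy on $W$ is at most a fixed convex combination of the conditional entropies on $\mathcal V$.

We apply this to capacity-achieving codes. At every rate $R\le 1/2$ there are linear codes that achieve capacity on all classical symmetric channels while their duals do not. Such duals may correct only a $\Theta(R^2)$ fraction of errors, and the codes themselves may need Holevo capacity $\Theta(R\log(1/R))$ on the pure-state channel. Both orders are optimal. In the other direction, a new entropy inequality shows that capacity passes to the dual asymptotically as the rate tends to $1$.

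## 1. Introduction

This paper asks what the performance of a linear code on some channels implies about its performance on another.

A *channel* $W$ is either a classical binary-input symmetric channel, or a pair of finite-dimensional density matrices $\rho_0,\rho_1$ exchanged by a unitary involution. Let $X$ be uniform on a linear code $C\subseteq\mathbb F_2^n$, and send it through $n$ copies of $W$. We write $H_W(C)$ for the entropy of $X$ given the output, in bits. The (Holevo) capacity is $\chi(W)=1-H_W(\mathbb F_2)$. We also set
$$Q(W)=\operatorname{tr}\sqrt{\rho_0}\sqrt{\rho_1},$$
which for a classical channel is the Bhattacharyya parameter.

Let $h$ be the binary entropy and $Z(p)=2\sqrt{p(1-p)}$, for $p\le 1/2$. Three channels will recur.

- The erasure channel $\mathrm{BEC}_\lambda$ has $\chi=1-\lambda$.
- The binary symmetric channel $\mathrm{BSC}_p$ has $\chi=1-h(p)$ and $Q=Z(p)$.
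- The pure-state channel $\mathrm{PSC}_p$ has outputs $\sqrt{1-p}\,|0\rangle\pm\sqrt p\,|1\rangle$, so $\chi=h(p)$ and $Q=(1-2p)^2$.

A sequence of codes of growing length $n$ *decodes* on $W$ if $H_W(C)=o(n)$. It *achieves capacity* on $W$ if, in addition, its rate tends to $\chi(W)$. Vanishing bit or block error implies decoding, by Fano's inequality.

Samorodnitsky's bound on the norms of noisy functions [1] transfers information from erasures to errors. Its sharp form for the $\ell_2$ norm [2], [3] states that
$$\log_2\sum_{c\in C}\theta^{|c|}\le H_{\mathrm{BEC}_\lambda}(C),\qquad \lambda=\log_2(1+\theta).$$
For $\theta=Q(W)$ the left side is the conditional Petz–Rényi entropy of order $1/2$, which is at least $H_W(C)$ [4]. Hence
$$H_W(C)\le H_{\mathrm{BEC}_\lambda}(C),\qquad \lambda=\log_2\big(1+Q(W)\big).\tag{1}$$
For classical $W$, a recent paper [5] compares block errors at the smaller erasure probability $\lambda=Q(W)$.

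A second transfer starts from the BSC. Define $p_R$ by $1-h(p_R)=R$. Every classical channel $V$ with $\chi(V)\ge R$ is more capable than $\mathrm{BSC}_{p_R}$ (Şaşoğlu [6]), so that
$$H_V(C)\le H_{\mathrm{BSC}_{p_R}}(C).\tag{2}$$
We therefore call a sequence that achieves capacity on $\mathrm{BSC}_{p_R}$ *universal at rate $R$*. Reed–Muller codes are universal [7], [8]. The short proof in [9] is reported there not to extend directly to quantum outputs, for which partial results appear in [10].

Both transfers come from inequalities that hold at every length. Our main result says that this is the only possible mechanism.

**Theorem 1.1.** *Let $\mathcal V$ be a finite nonempty set of channels, let $W$ be a channel, and let $0<R\le\min_{V\in\mathcal V}\chi(V)$. The following are equivalent.*

1. *Every sequence of linear codes of limiting rate $R$ that decodes on each $V\in\mathcal V$ decodes on $W$.*
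2. *There is a probability distribution $\mu$ on $\mathcal V$ such that every linear code $D$, of any length and rate, satisfies*
$$H_W(D)\le\sum_{V\in\mathcal V}\mu_V\,H_V(D).\tag{3}$$

*If these fail, there are $\gamma>0$ and linear codes of limiting rate $R$ with vanishing block error on each $V\in\mathcal V$ and with $H_W(C)\ge\gamma n$.*

**Remark 1.2.** The closest precedent is Körner and Marton's characterization of the more capable order through arbitrary codes [11]. For linear codes the relevant order is weaker, as (1) shows. Note also that the second condition does not involve $R$: one short code violating it yields capacity-achieving counterexamples.

Testing (3) on repetition codes gives a convenient necessary condition.

**Corollary 1.3.** *If $Q(W)>\max_{V\in\mathcal V}Q(V)$, then the conditions of Theorem 1.1 fail.*

### 1.1 Applications

#### Classical channels

By (2), a single test certifies capacity on all classical channels. No finite collection of other classical tests can replace it.

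**Corollary 1.4.** *Let $\mathcal V$ be a finite set of classical channels of capacity $R\in(0,1)$, none equivalent to a BSC. Some sequence of linear codes achieves capacity on every $V\in\mathcal V$ and does not achieve capacity on the BSC.*

For example, capacity on the erasure and Gaussian channels together does not imply capacity on the BSC.

#### Dual codes

A linear code achieves erasure capacity if and only if its dual does. For errors this is false.

**Theorem 1.5.** *Let $0<R\le1/2$.*

1. *There is a universal sequence of rate $R$ whose duals do not achieve capacity on the BSC.*
2. *There is a universal sequence of rate $R$ whose duals do not decode on $\mathrm{BSC}_{R^2}$.*
3. *The duals of every universal sequence of rate $R$ decode on $\mathrm{BSC}_{R^2/9}$.*

For small $R$, capacity would allow the duals an error fraction of order $R/\log(1/R)$. The third claim follows from (1) and uses only erasure capacity. So Samorodnitsky's inequality gives the correct order even under the much stronger hypothesis of universality.

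High rates behave differently, because of the following inequality.

**Theorem 1.6.** *Let $0<p<1/2$, and let $V$ be a classical channel of capacity $h(p)$. Every linear code $C$ of length $n$ satisfies*
$$H_V(C)\le H_{\mathrm{PSC}_p}(C)+n\log_2\frac1{1-p}.\tag{4}$$
*Consequently, the duals of a universal sequence of rate $1-h(p)$ satisfy*
$$\limsup\frac{H_V(C^\perp)}{\dim C^\perp}\le\frac{-\log_2(1-p)}{h(p)}=O\!\left(\frac1{\log(1/p)}\right).$$

Thus, as the rate of $C$ tends to $1$, its dual conveys a $1-o(1)$ fraction of its information when used exactly at capacity.

#### Quantum outputs

Classical universality does not extend to quantum channels, and the loss can be an unbounded factor.

**Theorem 1.7.** *Let $0<R\le1/2$. There is a universal sequence of rate $R$ that does not decode on $\mathrm{PSC}_{R/8}$, a channel of capacity at least $\frac R8\log_2\frac8R$. Every universal sequence of rate $R$ decodes on $\mathrm{PSC}_{R/2}$.*

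By Renes's duality [12], recalled in (7) below, $C$ achieves capacity on the pure-state channel exactly when $C^\perp$ is universal. Hirche and Reeb [13] conjectured that the binary symmetric and pure-state channels are the extreme cases when two bits are combined. One might therefore hope that these two channels certify all quantum channels. They do not.

**Theorem 1.8.** *There are a qubit channel $W$ with $\chi(W)>1/2$ and a sequence of linear codes $C$ such that both $C$ and $C^\perp$ are universal at rate $1/2$, but $C$ does not decode on $W$.*

In particular, Holevo capacity for Reed–Muller codes cannot be deduced from their classical capacity and closure under duality alone.

These results concern arbitrary linear codes. They do not settle whether BCH codes, or doubly transitive codes in general, achieve capacity on noisy channels. We also leave open whether the dual of a universal code of rate close to $1$ must achieve capacity exactly.

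Section 2 proves Theorem 1.1, Section 3 proves Theorem 1.6, and Section 4 contains the other proofs.

## 2. Proof of Theorem 1.1

We use two elementary properties of $H_W$. It is additive over direct sums of codes. Also, for linear codes $A\subseteq B$ and $X$ uniform on $B$,
$$H_W(B)=H(X+A\mid\text{output})+H_W(A).\tag{5}$$
This is the chain rule, since all cosets of $A$ are equivalent by the symmetry of $W$. In particular,
$$H_W(A)\le H_W(B)\le H_W(A)+\dim B-\dim A.\tag{6}$$

We write $A^N$ for the direct sum of $N$ copies of $A$. The construction applies the following lemma three times.

**Lemma 2.1.** *Let $A\subseteq B\subseteq\mathbb F_2^m$ be linear codes, let $r>\max_{V\in\mathcal V}\big(H_V(B)-H_V(A)\big)$, and let $\eta>0$. For all large $N$ there is a linear code $A^N\subseteq C\subseteq B^N$, of codimension at most $\lceil rN\rceil$ in $B^N$, with the following properties.*

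1. *For $X$ uniform on $C$, the coset $X+A^N$ can be recovered on each $V\in\mathcal V$ with error probability at most $\eta$.*
2. *$H_V(C)\le N H_V(A)+\eta mN$ for each $V\in\mathcal V$.*
3. *$H_W(C)\ge\max\{N H_W(A),\ N H_W(B)-\lceil rN\rceil\}$.*

**Proof.** We use the Slepian–Wolf theorem with quantum side information [14], in its form for two-universal hashing [15]. It says the following. Let $U_1,\dots,U_N$ be independent copies of a variable with values in a finite $\mathbb F_2$-space, each with its own side information, and with conditional entropy less than $r$. Let $L$ be a uniformly random linear map to $\mathbb F_2^{\lceil rN\rceil}$. Then $U^N$ can be recovered from $L(U^N)$ and the side information, with expected error tending to $0$.

Apply this to the coset $U\in B/A$ of a uniform word of $B$, with the channel output as side information. By (5), its conditional entropy is $H_V(B)-H_V(A)<r$. Since $\mathcal V$ is finite, for large $N$ a single map $L$ has error at most $\eta/2$ on every $V\in\mathcal V$.

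Let $C$ be the preimage of $\ker L$ in $B^N$. The fibers of $L$ are translates of each other, so they all have the same optimal error probability. This gives the first property. The second follows for large $N$ from (5) and Fano's inequality. The third follows from (6). ∎

The second condition of Theorem 1.1 clearly implies the first. Assume from now on that the second condition fails.

**A finite witness.** Let $S\subseteq\mathbb R^{\mathcal V}$ be the set of vectors $\big(H_V(D)-H_W(D)\big)_{V\in\mathcal V}$, where $D$ ranges over all linear codes. By additivity, $S$ is closed under addition. We claim that $S$ meets the open negative orthant.

Suppose it does not. Then neither does its convex hull. Indeed, a convex combination lying in the open orthant can be taken to have rational weights, and an integer multiple of it then belongs to $S$. A separating hyperplane now gives a nonzero $\mu\ge0$ with $\langle\mu,s\rangle\ge0$ for all $s\in S$. After normalization this is (3), a contradiction.

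So there are a code $D$ and a number $r$ with
$$\max_{V\in\mathcal V}H_V(D)<r<H_W(D).$$
Appending zero coordinates to $D$ changes none of these entropies. Hence we may assume that its length $m$ satisfies $\dim D\le Rm$. Set $\gamma=(H_W(D)-r)/(3m)$, and fix $0<\eta\le\gamma/4$.

**Step 1: separating the channels.** Apply Lemma 2.1 with $A=\{0\}$, $B=D$ and this $r$. For large $N$ we get a code $C_1$ of length $n_1=mN$ and rate at most $R$, such that
$$H_V(C_1)\le\eta n_1\quad(V\in\mathcal V),\qquad H_W(C_1)\ge2\gamma n_1.$$

**Step 2: restoring the rate.** Apply the lemma with $A=C_1$ and $B=\mathbb F_2^{n_1}$. Here $H_V(B)=(1-\chi(V))n_1\le(1-R)n_1$, so we may take $r=(1-R+\eta)n_1$. We get a code $C_2\supseteq C_1^N$ of length $n_2$ and rate at least $R-2\eta$.

If its rate exceeds $R$, replace it by a subcode of dimension $\lfloor Rn_2\rfloor$ that contains $C_1^N$. In either case, the lemma and (6) give
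$$H_V(C_2)\le2\eta n_2\quad(V\in\mathcal V),\qquad H_W(C_2)\ge2\gamma n_2.$$

**Step 3: block error.** Apply the lemma with $A=\{0\}$, $B=C_2$ and $r=3\eta n_2$. We get a code $C_3$ of arbitrarily large length $n_3$ and of rate in $[R-6\eta,R]$. Its block error is at most $\eta$ on each $V\in\mathcal V$, and
$$H_W(C_3)\ge(2\gamma-4\eta)n_3\ge\gamma n_3.$$

Since $\gamma$ does not depend on $\eta$, letting $\eta\to0$ gives the required sequence. ∎

## 3. Proof of Theorem 1.6

We first recall the duality between the pure-state and binary symmetric channels [12]:
$$H_{\mathrm{PSC}_p}(C)=\dim C-nh(p)+H_{\mathrm{BSC}_p}(C^\perp).\tag{7}$$
To see it, average the output state over $C$. This keeps the matrix entry $(z,z')$ exactly when $z+z'\in C^\perp$. The result is a direct sum of rank-one blocks, whose traces are the probabilities of the cosets of $C^\perp$ under Bernoulli$(p)$ noise. Its entropy is therefore $nh(p)-H_{\mathrm{BSC}_p}(C^\perp)$, and this is the mutual information.

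The second claim of Theorem 1.6 follows from (4) and (7), both applied to $C^\perp$. To prove (4) we replace one channel at a time, as in [11]. The other outputs are then quantum side information, which we handle with the Kubo–Mori metric.

In the rest of this section, entropies and mutual informations are in nats, and $S$ denotes von Neumann entropy. Let $\Lambda(a,b)=(a-b)/(\ln a-\ln b)$ be the logarithmic mean. Let $M$ be positive definite with eigenvalues $m_i$, and let $\xi$ be Hermitian with $-M\le\xi\le M$. Writing $\xi$ in an eigenbasis of $M$, define
$$F(M,\xi)=\sum_{i,j}\frac{|\xi_{ij}|^2}{\Lambda(m_i,m_j)},\qquad J(M,\xi)=S(M)-\frac{S(M+\xi)+S(M-\xi)}2.$$
Let $\varphi(\theta)=\frac12\big[(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\big]$. This is the capacity, in nats, of $\mathrm{BSC}_{(1-\theta)/2}$.

**Lemma 3.1.** *We have $F(M,\xi)\le\operatorname{tr}M$. Moreover, for $0\le\theta\le1$,*
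$$\frac{\theta^2}2\,F(M,\xi)\le J(M,\theta\xi)\le\varphi(\theta)\,F(M,\xi).$$

**Proof.** For $u\in[0,1]$, let $\mathcal L_M$ be the map $Y\mapsto uMY+(1-u)YM$ on matrices with the Hilbert–Schmidt inner product. Since $1/\Lambda(a,b)=\int_0^1 du/(ua+(1-u)b)$, we have the standard representation
$$F(M,\xi)=\int_0^1\langle\xi,\mathcal L_M^{-1}\xi\rangle\,du.$$
The self-adjoint map $K=\mathcal L_M^{-1/2}\mathcal L_\xi\mathcal L_M^{-1/2}$ has norm at most $1$. Put $v=\mathcal L_M^{-1/2}\xi$. Since $\xi=\mathcal L_\xi I$, we have $v=K\mathcal L_M^{1/2}I$. So $\|v\|^2\le\langle I,\mathcal L_MI\rangle=\operatorname{tr}M$, which proves the first claim.

The second derivative of $-S(M+\theta\xi)$ is $\int_0^1\langle\xi,\mathcal L_{M+\theta\xi}^{-1}\xi\rangle\,du$. Averaging over $\pm\theta$ gives, for $\theta<1$,
$$\frac{d^2}{d\theta^2}J(M,\theta\xi)=\int_0^1\big\langle v,(1-\theta^2K^2)^{-1}v\big\rangle\,du.$$
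This lies between $F(M,\xi)$ and $F(M,\xi)/(1-\theta^2)=\varphi''(\theta)F(M,\xi)$. Integrating twice from $0$ completes the proof. ∎

**Lemma 3.2.** *For positive $a,b,\alpha,\beta$,*
$$\frac1{\Lambda(\alpha a,\beta b)}+\frac1{\Lambda(\beta a,\alpha b)}\ge\frac2{\Lambda(\alpha,\beta)\,\Lambda(a,b)}.$$

**Proof.** Let $k(x)=x/\sinh x$, and write $a/b=e^{2x}$ and $\alpha/\beta=e^{2y}$. Then $1/\Lambda(a,b)=k(x)/\sqrt{ab}$, so the claim is
$$k(y+x)+k(y-x)\ge2k(x)k(y).$$
By symmetry and continuity we may assume $y>x>0$. The left side equals
$$\frac{2\,(y\sinh y\cosh x-x\cosh y\sinh x)}{\sinh^2y-\sinh^2x}.$$
After clearing denominators, the claim becomes $g(x)\ge g(y)$, where
$$g(x)=\frac{\sinh x\cosh x-x}{x\sinh^2x}=\frac{2(\sinh t-t)}{t(\cosh t-1)},\qquad t=2x.$$
For $j\ge1$, the coefficients of $t^{2j+1}$ in the numerator and the denominator are positive, with ratio $2/(2j+1)$. This ratio decreases in $j$, so $g$ is decreasing. ∎

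**Proposition 3.3.** *Let $X$ be a uniform bit with finite-dimensional quantum side information $E$. Let $B$ and $Y$ be outputs on input $X$, independent of $E$ given $X$, of $\mathrm{PSC}_p$ and of the BSC with the same capacity. Then*
$$I(X;B\mid E)\le I(X;Y\mid E)-\ln(1-p).$$

**Proof.** Write the two states of $E$ as $\tau\pm\Delta$, and restrict to the support of $\tau$. Put $F=F(\tau,\Delta)$, so that $0\le F\le1$. The common capacity is $\kappa=h(p)\ln2=\varphi(\theta)$, where $(1-\theta)/2$ is the crossover probability of the BSC. By conditional independence,
$$I(X;Y\mid E)=\kappa-I(Y;E),\qquad I(X;B\mid E)=\kappa-I(B;E).$$

Given $Y$, the state of $E$ is $\tau\pm\theta\Delta$. So Lemma 3.1 gives
$$I(Y;E)=J(\tau,\theta\Delta)\le\kappa F.$$

The joint state of $B$ and $E$ is $M+\xi$, where
$$M=\begin{pmatrix}(1-p)\tau&0\\0&p\tau\end{pmatrix},\qquad \xi=\sqrt{p(1-p)}\begin{pmatrix}0&\Delta\\\Delta&0\end{pmatrix}.$$
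Here $M$ is the product of the marginals, and $M-\xi$ is unitarily equivalent to $M+\xi$. Hence $I(B;E)=J(M,\xi)$. Apply Lemma 3.1 with $\theta=1$, and then Lemma 3.2 with $(\alpha,\beta)=(1-p,p)$ to each pair of eigenvalues of $\tau$. This gives
$$I(B;E)\ge\frac12F(M,\xi)\ge\frac{p(1-p)}{\Lambda(1-p,p)}\,F\ge p\ln\frac{1-p}{p}\cdot F=\big(\kappa+\ln(1-p)\big)F.$$
Therefore $I(B;E)-I(Y;E)\ge F\ln(1-p)\ge\ln(1-p)$. ∎

We can now prove (4). By (2), we may assume that $V$ is a BSC. Let $X$ be uniform on $C$, and replace the pure-state outputs $B_i$ by the outputs $Y_i$ of $V$, one coordinate at a time.

At coordinate $i$, let $E$ consist of the current outputs at all other coordinates. The conditional entropy of $X$ increases by $I(X_i;B_i\mid E)-I(X_i;Y_i\mid E)$. If $X_i$ is identically zero, this is zero. Otherwise $X_i$ is uniform, and Proposition 3.3 bounds the increase by $-\ln(1-p)$. Summing over $i$ and converting to bits gives (4). ∎

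## 4. Remaining proofs

We will use the following standard bounds on the binary entropy [16]:
$$Z(p)^2\le h(p)\le Z(p)^{1/\ln2}.\tag{8}$$
The lower bound and Pinsker's inequality give
$$R\le(1-2p_R)^2\le2R\ln2.\tag{9}$$

### Proof of Corollary 1.3

Let $D_k$ be the repetition code of length $k$, and let $e_k$ be its optimal error probability on a channel $W$. The quantum Chernoff theorem [17], [18] states that
$$e_k^{1/k}\to\min_{0\le s\le1}\operatorname{tr}\rho_0^s\rho_1^{1-s}.$$
The function being minimized is convex and symmetric about $1/2$, so the limit is $Q(W)$.

The min-entropy bound and Fano's inequality give $-\log_2(1-e_k)\le H_W(D_k)\le h(e_k)$. Hence $H_W(D_k)^{1/k}\to Q(W)$. Under the hypothesis of the corollary, $H_W(D_k)>\max_V H_V(D_k)$ for large $k$, so (3) fails for every $\mu$. ∎

### Proof of Corollary 1.4

A classical symmetric channel $V$ is equivalent to $\mathrm{BSC}_P$ for a random $P$ revealed to the receiver. Thus $Q(V)=\mathbb E\,Z(P)$ and $1-R=\mathbb E\,h(P)$.

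Write $h(p)=\psi(Z(p))$. Differentiation gives $\psi'(1/\cosh u)=u/(\ln2\cdot\sinh u)$, so $\psi$ is increasing and strictly convex. If $P$ is not constant, Jensen's inequality gives $\psi(Q(V))<1-R$, that is, $Q(V)<Z(p_R)$. Now apply Corollary 1.3 with $W=\mathrm{BSC}_{p_R}$. ∎

### Proof of Theorem 1.5

Suppose that $p$ satisfies
$$Z(p)>(1-2p_R)^2.\tag{10}$$
Apply Corollary 1.3 at rate $1-R$, with $\mathcal V=\{\mathrm{PSC}_{p_R}\}$ and $W=\mathrm{BSC}_p$. We obtain codes $C'$ that achieve capacity on $\mathrm{PSC}_{p_R}$ and do not decode on $\mathrm{BSC}_p$. By (7), the codes $C=(C')^\perp$ are universal at rate $R$. So for the first two claims it suffices to check (10).

**First claim.** Here $p=p_{1-R}$, so $h(p)=R$. Put $a=\ln2$. By (8),
$$Z(p)\ge R^a,\qquad (1-2p_R)^2=1-Z(p_R)^2\le1-(1-R)^{2a}.$$
It remains to show that $f(R)=R^a+(1-R)^{2a}$ exceeds $1$ on $(0,1/2]$. We have
$$f'(R)=aR^{a-1}\big(1-2w(R)\big),\qquad w(R)=R^{1-a}(1-R)^{2a-1}.$$
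The function $w$ is log-concave, with $w(0)=0$ and $w(1/2)=2^{-a}>1/2$. So on $[0,1/2]$ the function $f$ first increases from $f(0)=1$ and is then nonincreasing. Finally, $f(1/2)=2^{-a}+4^{-a}>1$, because $2^{-a}=0.6185\ldots>(\sqrt5-1)/2$.

**Second claim.** For $p=R^2$ we have $Z(p)\ge\sqrt3\,R>2R\ln2$, and (10) follows from (9).

**Third claim.** Let $C$ be universal at rate $R$. By (2) it decodes on $\mathrm{BEC}_{1-R}$. Matroid duality gives
$$H_{\mathrm{BEC}_R}(C^\perp)=Rn-\dim C+H_{\mathrm{BEC}_{1-R}}(C)=o(n).$$
Since $Z(R^2/9)\le2R/3\le2^R-1$, inequality (1) shows that $C^\perp$ decodes on $\mathrm{BSC}_{R^2/9}$. ∎

### Proof of Theorem 1.7

By (9),
$$Z(p_R)\le\sqrt{1-R}\le1-R/2<(1-R/4)^2=Q(\mathrm{PSC}_{R/8}).$$
So Corollary 1.3, with $\mathcal V=\{\mathrm{BSC}_{p_R}\}$, proves the first claim.

For the second claim, note that for $R\le1/2$,
$$Q(\mathrm{PSC}_{R/2})=(1-R)^2\le1-2R\ln2\le2^{1-R}-1.$$
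A universal sequence decodes on $\mathrm{BEC}_{1-R}$, so the claim follows from (1). ∎

### Proof of Theorem 1.8

Let $p=p_{1/2}$ and $\mathcal V=\{\mathrm{BSC}_p,\mathrm{PSC}_p\}$. Both channels have capacity $1/2$. From $h(0.11)<1/2<h(0.111)$ we get
$$Q(\mathrm{BSC}_p)<0.629,\qquad Q(\mathrm{PSC}_p)<0.609.$$

Let $\sigma_1,\sigma_3$ be the real Pauli matrices, and let $W$ have the outputs
$$\rho_x=\frac12\Big(I+0.96\big(0.7\,\sigma_1+(-1)^x\sqrt{0.51}\,\sigma_3\big)\Big).$$
Conjugation by $\sigma_1$ exchanges them. Each has eigenvalues $0.98$ and $0.02$, and their average has eigenvalues $0.836$ and $0.164$. Hence
$$\chi(W)=h(0.164)-h(0.02)>0.502.$$

The two unit Bloch directions have inner product $0.49-0.51=-0.02$, and $2\sqrt{0.98\cdot0.02}=0.28$. Therefore
$$Q(W)=\frac{1+0.28}2-0.02\cdot\frac{1-0.28}2=0.6328.$$

Corollary 1.3 now gives codes $C$ of limiting rate $1/2$ that decode on both channels of $\mathcal V$ and not on $W$. They are universal, and by (7) so are their duals. ∎
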